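\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fS}{\mathfrak{S}}
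\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Vect}{\mathrm{Vect}^{\varphi}}
\newcommand{\Van}{\mathrm{Vect}^{\mathrm{an},\varphi}}
\newcommand{\Loc}{\mathrm{Loc}^{\mathrm{cris}}_{\Z_p}}

\begin{document}

\title[Prismatic $F$-crystals on arbitrary rigid spaces]{Prismatic $F$-crystals and crystalline $\Z_p$-local systems on arbitrary rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a rigid space $X$ over a $p$-adic field, we study the absolute prismatic site of the ringed space $(X,\cO_X^+)$. We prove that $F$-crystals of vector bundles on this site are equivalent to $\Z_p$-local systems on $X$ that are crystalline at all classical points. The space $X$ may be singular or non-reduced, and nothing is assumed about its reduction. This extends theorems of Du--Liu--Moon--Shimizu and Guo--Reinecke for smooth formal schemes, and of Guo for regular ones. We also show that, for singular $X$, formal models cannot in general replace $(X,\cO_X^+)$.
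\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued extension of $\Q_p$ with perfect residue field $k$. Bhatt and Scholze \cite{BS2} identify lattices in crystalline representations of $K$ with $F$-crystals of vector bundles on the absolute prismatic site of $\cO_K$. For a smooth formal scheme $\fX$ over $\cO_K$, Du, Liu, Moon, and Shimizu \cite[Thm.~1.3]{DLMS} classify the crystalline $\Z_p$-local systems on $\fX_\eta$ by completed prismatic $F$-crystals. Guo and Reinecke \cite{GR} obtain this independently in terms of analytic $F$-crystals, which are vector bundles defined only away from $V(p,I)$. Guo and Yang \cite{GY} show that crystallinity can be tested at classical points. Guo \cite{Guo} extends the classification to regular $\fX$, and a logarithmic version for semistable $\fX$ is given in \cite{DLMS2}.

These theorems need a good formal model, and in particular a smooth generic fiber. Moreover, vector bundles on that model do not suffice \cite[\S3.5]{DLMS}. On the other hand, for every rigid space $X$ over $K$ one has the category $\Loc(X)$ of $\Z_p$-local systems whose restriction to each classical point is crystalline. The goal of this article is to describe $\Loc(X)$ by vector bundles, with no assumption on $X$. We use the following site.

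\begin{defn}\label{def:intro}
The site $X^+_\Prism$ consists of the bounded prisms $(A,I)$ together with a morphism of locally ringed spaces $\Spf A/I\to(X,\cO_X^+)$. It carries the flat topology. We write $\Vect(X^+_\Prism)$ for the category of crystals of vector bundles $\cE$ on it, equipped with an isomorphism $\varphi^*\cE[1/I]\cong\cE[1/I]$.
\end{defn}

If $X$ is quasi-compact and quasi-separated (qcqs), then an object of $X^+_\Prism$ is a prism over a formal model of $X$, with compatible lifts to all admissible blow-ups of the model.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
For every rigid space $X$ over $K$, the \'etale realization is an equivalence of categories
\[
T\colon \Vect(X^+_\Prism)\xrightarrow{\ \cong\ }\Loc(X).
\]
\end{thm}

The next theorem compares this with $F$-crystals on formal models.

\begin{thm}[Proposition~\ref{prop:an}, Remark~\ref{rem:reg}, Example~\ref{eg:cusp}]\label{thm:B}\hfill
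\begin{enumerate}
\item Every analytic crystal on $X^+_\Prism$ extends uniquely to a crystal of vector bundles. Hence each formal model $\fX$ of $X$ gives a functor $\Van(\fX_\Prism)\to\Vect(X^+_\Prism)$.
\item This functor is an equivalence if $\fX$ is regular.
\item The functor $\varinjlim_{\fX}\Van(\fX_\Prism)\to\Loc(X)$ is not essentially surjective for the cusp $X=\Spa K\langle t^2,t^3\rangle$, and it is not fully faithful for $X=\Spa K[\epsilon]/(\epsilon^2)$. The same holds with $\Vect$ in place of $\Van$.
\end{enumerate}
\end{thm}

By (ii), our category agrees with those of \cite{GR,Guo} in the cases treated there. For smooth $\fX$, its effective objects are the completed $F$-crystals of \cite{DLMS}. The introduction of \cite{DLMS} asks whether such a crystal becomes a vector bundle on an admissible blow-up. Part (i) gives this in the limit over all blow-ups, for any admissible $\fX$; it makes no claim about a single blow-up. Part (iii) shows that Theorem~\ref{thm:A} becomes false if the crystal must live on a formal model, even one that depends on the local system.

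Let us outline the proof. Whatever the singularities of $X$ are, the stalks of $\cO_X^+/p^n$ are quotients of valuation rings. It follows that every surjection $Y\to X$ of qcqs rigid spaces behaves like a quasi-syntomic cover of $(X,\cO_X^+)$. Full faithfulness is then a consequence of the maximum principle. For essential surjectivity, we choose $Y$ with a regular model and apply Guo's theorem there.

The main work is to show that the resulting crystal descends, that is, that its \'etale descent datum is integral. This is a problem over rings of the form $\overline V\otimes_V\overline V$, where $V$ is a valuation ring. Such rings are not normal, and the \'etale realization is not full over them. We approximate them by families of finite complete intersections and reduce to the fibers over classical points. On such a fiber, we show that the only obstruction lies at the closed point (Proposition~\ref{prop:finite}). It is an action of inertia, and we prove that it is trivial (Lemma~\ref{lem:inertia}).

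\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:review} collects the known results that we use. Section~\ref{sec:site} studies $X^+_\Prism$, states the main theorem, proves full faithfulness, and gives the examples. Section~\ref{sec:descent} proves essential surjectivity.

\medskip\noindent
\textbf{Notation and conventions.}
A rigid space is an adic space locally of finite type over $\Spa(K,\cO_K)$. A formal $\cO_K$-scheme is \emph{admissible} if it is flat and topologically of finite type. Let $C$ be the completion of an algebraic closure $\overline K$, with residue field $\overline k$. Flatness of maps of prisms is meant in the $(p,I)$-complete sense. Our \'etale realization is covariant and we allow all Hodge--Tate weights, as in \cite{BS2}.

\section{Review of prismatic $F$-crystals}\label{sec:review}

\subsection{Transversal prisms and integrality}

For a prism $(A,I)$, put $U(A)=\Spec A\smallsetminus V(p,I)$. An \emph{analytic crystal} is a compatible family of vector bundles on the schemes $U(A)$. Adding an isomorphism $\varphi^*\cE[1/I]\cong\cE[1/I]$ gives the category $\Van$. A prism is \emph{transversal} if $A/I$ is $p$-torsion free. We use the following facts.

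\begin{itemize}
\item[(P1)] If $(A,I)$ is bounded and $A/I\to B$ is a quasi-syntomic cover, there is a flat cover $(A',IA')$ of $(A,I)$ with an $A/I$-algebra map $B\to A'/IA'$ \cite[Prop.~7.11]{BS1}. Vector bundles on $\Spec A$ and on $U(A)$ satisfy flat descent \cite[Prop.~2.7]{BS2}, \cite[Thm.~7.8]{Mathew}.
\item[(P2)] A quasiregular semiperfectoid ring $S$ has an initial prism $\Prism_S$. It is transversal if $S$ is $p$-torsion free, and equals $\Ainf(S)$ if $S$ is perfectoid \cite[\S7]{BS1}.
\item[(P3)] For bounded $(A,I)$, finite projective \'etale $\varphi$-modules over $A[1/I]^\wedge_p$ are equivalent to $\Z_p$-local systems on the generic fiber of $A_{\mathrm{perf}}/I$. Crystals of such modules (Laurent $F$-crystals) on a bounded formal scheme are equivalent to $\Z_p$-local systems on its generic fiber \cite[Cor.~3.7, 3.8]{BS2}.
\end{itemize}

Let $(A,(d))$ be transversal. Then $p,d$ is a regular sequence in either order, so $\Gamma(U(A),\cO)=A$. For a vector bundle $M$ on $U(A)$, let $M[1/p]$ and $M[1/d]$ be its sections over the two principal open subsets, and put $M_\et=M[1/d]^\wedge_p$. We have $\Gamma(U(A),M)\subset M_\et$, and we call the elements of this submodule \emph{integral}.

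\begin{lem}\label{lem:test}
Let $t\in M_\et$.
\begin{enumerate}
\item Let $\ell_1,\dots,\ell_N$ be global sections generating $M^\vee$. Then $t$ is integral if and only if every $\ell_j(t)$ lies in $A[1/p]$.
\item Let $A\to A_\lambda$ be maps of transversal prisms such that $A/(p,d)\to\prod_\lambda A_\lambda/(p,d)$ is injective. If $t$ is integral over each $A_\lambda$, then $t$ is integral.
\end{enumerate}
\end{lem}

\begin{proof}
The module $Q(A)=A[1/d]^\wedge_p/A$ is $p$-torsion free and $p$-adically separated. So the condition in (i) means $\ell_j(t)\in A$. The $\ell_j$ embed $M$ in $\cO^N$ with locally free quotient $M'$, and $\Gamma(U(A),M')\subset M'_\et$. This gives (i).

For (ii), note that $Q(A)/p$ is $d$-power torsion and that its $d$-torsion is $A/(p,d)$. Hence $Q(A)\to\prod Q(A_\lambda)$ is injective modulo $p$, and so it is injective. Now apply (i).
\end{proof}

\subsection{Regular formal schemes}

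\begin{thm}[{Guo \cite[Thm.~1(v), Cor.~6.27]{Guo}}]\label{thm:guo}
For a regular admissible formal scheme $\fY$, the \'etale realization $\Van(\fY_\Prism)\to\Loc(\fY_\eta)$ is an equivalence.
\end{thm}

\begin{rem}
Guo works with reflexive coherent $F$-crystals. They are the direct images of analytic ones, because they are locally free away from $V(p,I)$. We recall why. Let $M$ be the value of such a crystal, of rank $n$, on a connected framed regular prism $(\fS,(f))$. It is locally free along $V(p)\smallsetminus V(f)$, since its \'etale realization is. The restriction of the crystal to a classical point gives a Breuil--Kisin module, which is free of rank $n$ after inverting $p$ \cite[Prop.~4.3]{BMS}. So the non-free locus of $M$ in $\Spec\fS[1/p]$ misses $V(f)$ and all points given by $\delta$-quotients $\fS\to W(k')$. This closed locus is therefore $\varphi$-stable. The $\varphi$-orbit of any closed point approaches a $\delta$-quotient, so the locus is empty.
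\end{rem}

\begin{lem}\label{lem:alt}\hfill
\begin{enumerate}
\item Let $Z$ be a smooth connected affinoid and $R=\cO^+(Z)$. There are a projective surjection $\cY\to\Spec R$, an action of a finite group $G$ on $\cY$ over $R$, and $0\ne h\in R$ with the following properties: $\cY$ is a $G$-torsor over $R[1/h]$, and its $p$-adic completion is regular and admissible.
\item Every admissible $\fX$ receives a map from a regular admissible $\fY$ that is surjective on generic fibers.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Thm.~7]{Elkik}, $R$ is the $p$-adic completion of an $\cO_K$-algebra $R_0$ of finite type. Replacing $R_0$ by its image in $R$, we may assume that it is a domain. By \cite[Cor.~5.15]{dJ}, $\Spec R_0$ has a regular projective Galois alteration. It is generically a torsor, since the generic characteristic is zero. Its base change to $R$ gives (i). For (ii), reduce to affine reduced $\fX$, resolve the singularities of $\Spec\cO(\fX)[1/p]$ \cite{Temkin}, and apply (i) to a finite affinoid cover of the resulting smooth rigid space.
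\end{proof}

\section{Prismatic $F$-crystals on a rigid space}\label{sec:site}

\subsection{The absolute prismatic site of $(X,\cO^+_X)$}

Write $X^+$ for the functor that sends a $p$-complete ring $B$ to the set of morphisms of locally ringed spaces $\Spf B\to(X,\cO_X^+)$. If $X$ is qcqs, then $(X,\cO_X^+)$ is the limit of its admissible formal models \cite[Ch.~II]{FK}, so $X^+=\varprojlim\fX$. For $x\in X$, let $V_x$ be the valuation ring of the residue field $k(x)$ of $\cO_{X,x}$. The kernel of $\cO^+_{X,x}\to V_x$ is $p$-divisible, whence
\begin{equation}\label{eq:stalk}
\cO^+_{X,x}/p^n=V_x/p^n .
\end{equation}
Crystals on $X^+_\Prism$ and local systems on $X$ both glue along open covers of $X$. So in the proofs we may assume that $X$ is affinoid.

Let $\Spa(S[1/p],S)$ be a strictly totally disconnected perfectoid space over $X$ \cite[\S7]{Scholze}. Its connected components have the form $\Spa(C',C'^+)$ with $C'$ algebraically closed, and with the sheaf $\cO^+/p^n$ it is the scheme $\Spec S/p^n$. We thus get a map $\Spf S\to X^+$.

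\begin{construction}\label{con:cover}
Let $Y$ be a qcqs rigid space. Choose a cofiltered system of affinoid \'etale covers $Y_i\to Y$, with surjective transition maps, such that every \'etale cover of any $Y_i$ splits over some $Y_j$. Let $S$ be the $p$-adic completion of $\varinjlim\cO^+(Y_i)$. Then $\Spa(S[1/p],S)$ is perfectoid and strictly totally disconnected; see \cite[Lem.~7.18, 15.3]{Scholze} and their proofs. We call $S$ a \emph{perfectoid cover} of $Y$. It has two properties.
\begin{itemize}
\item[(a)] The local ring of $S/p^n$ at a point above $y\in Y$ is $\overline V_y/p^n$, where $\overline V_y$ is an extension of $V_y$ to an algebraic closure of $k(y)$.
\item[(b)] The map $S/p\to\prod_s\cO_C/p$ is injective, where $s$ runs over the points above classical points of $Y$. The same holds for every principal open subscheme of $\Spec S/p$.
\end{itemize}
Indeed, if $|a|\le|p|$ at all classical points of an affinoid open subset of $Y_i$, then $a/p$ is a section of $\cO^+$ there. This gives (b).
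\end{construction}

\subsection{Crystals in terms of descent data}

\begin{prop}\label{prop:cech}
Let $X$ be affinoid, let $Y\to X$ be a surjection with $Y$ qcqs, and let $S$ be a perfectoid cover of $Y$. Then $\Ainf(S)$ covers the final object of the topos of $X^+_\Prism$, and its \v{C}ech nerve consists of transversal prisms.
\end{prop}

\begin{proof}
Let $B$ be $p$-complete with bounded $p$-power torsion, and let $\Spf B\to X^+$ be a map. The models of $X$ are separated. So modulo $p^n$, the functor $\Spf B\times_{X^+}\Spf S$ is an intersection of closed subschemes of $\Spec(B\otimes S/p^n)$. Write this functor as $\Spf B'$.

By \eqref{eq:stalk}, each local ring of $B'/p^n$ is a localization of $(B/p^n)_{\mathfrak p}\otimes_{V_x}\overline V_y$, where $\mathfrak p$ and $y$ lie above the same $x\in X$. The map $V_x\to\overline V_y$ is faithfully flat. Its cotangent complex is concentrated in degree zero because the fraction fields have characteristic zero \cite[Thm.~6.5.8]{GabberRamero}. As a module over a valuation ring, it then has Tor-amplitude in $[-1,0]$. Therefore $B\to B'$ is a quasi-syntomic cover, and the first assertion follows from (P1).

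In particular, the iterated self-products $\Spf S^{(j)}$ of $\Spf S$ over $X^+$ are quasi-syntomic over $S$. Also, $S^{(j)}/p$ is semiperfect. So $S^{(j)}$ is $p$-torsion free and quasiregular semiperfectoid, and the \v{C}ech nerve is $\Prism_{S^{(\bullet)}}$ by (P2).
\end{proof}

Kedlaya proved that every vector bundle on $U(\Ainf(C'^+))$ is trivial when $C'^+$ is an open bounded valuation subring of a perfectoid field \cite[Thm.~2.7]{Kedlaya}, \cite[Prop.~14.2.6]{SW}. We need this in families. The case of products of valuation rings is treated by Gleason \cite{Gleason}.

\begin{lem}\label{lem:free}
If $S$ is a perfectoid cover and $A=\Ainf(S)$, then every vector bundle $M$ on $U(A)$ extends to a finite projective $A$-module.
\end{lem}

\begin{proof}
Let $d$ generate the prism ideal. We may assume that $M$ has constant rank. Put $\Lambda=\Gamma(U(A),M)$ and $\Lambda^*=\Gamma(U(A),M^\vee)$. Fix a connected component $\Spa(C',C'^+)$ and put $A_1=\Ainf(C'^+)$. Choose a basis of $M$ over $U(A_1)$. Clearing denominators in it and in the dual basis, we get $c\ge0$, elements $x_i,x_i'\in\Lambda\otimes A_1$, and elements $y_i,y_i'\in\Lambda^*\otimes A_1$ with
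\[
d^cx_i=p^cx_i',\qquad d^cy_i=p^cy_i',\qquad\langle y_i,x_j\rangle=p^{2c}\delta_{ij}.
\]
Let $N=2c+1$. The ring $A_1/(p^N,d^N)$ is a filtered colimit of direct factors of $A/(p^N,d^N)$. So after passing to a clopen neighborhood of the component, we find elements of $\Lambda$ and $\Lambda^*$ that satisfy these equations modulo $(p^N,d^N)$.

If $d^cx_i-p^cx_i'=p^Nl+d^Nl'$, replace $(x_i,x_i')$ by $(x_i-d^{N-c}l',\,x_i'+p^{N-c}l)$. Do the same for $(y_i,y_i')$. The first two equations now hold exactly, so $x_i/p^c$ and $y_i/p^c$ extend to global sections. The third holds modulo $(p^{2c+1},d)$. Since $A/d$ is $p$-torsion free, the matrix of pairings of these sections is the identity modulo $(p,d)$. So they form bases. We conclude by quasi-compactness.
\end{proof}

\begin{prop}\label{prop:an}
Restriction is an equivalence from crystals of vector bundles on $X^+_\Prism$ to analytic crystals on $X^+_\Prism$. In particular, $\Vect(X^+_\Prism)\cong\Van(X^+_\Prism)$.
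\end{prop}

\begin{proof}
By (P1) and Proposition~\ref{prop:cech}, both sides are categories of descent data on transversal prisms. Restriction from $\Spec A$ to $U(A)$ is fully faithful for such prisms. For $\Ainf(S)$ it is essentially surjective by Lemma~\ref{lem:free}.
\end{proof}

\subsection{\'Etale realization and the main theorem}

By (P3) and $v$-descent for local systems, a Laurent $F$-crystal on $X^+_\Prism$ is the same as a compatible family of $\Z_p$-local systems on the strictly totally disconnected perfectoid spaces over $X$. Such a family is a $\Z_p$-local system on $X$. For $\cE\in\Vect(X^+_\Prism)$, let $T(\cE)$ be the local system corresponding to $\cE[1/I]^\wedge_p$. This is functorial in $X$ and compatible with the \'etale realization on any formal model.

\begin{thm}\label{thm:main}
Let $X$ be a rigid space over $K$.
\begin{enumerate}
\item $T$ is a fully faithful functor from $\Vect(X^+_\Prism)$ to $\Loc(X)$.
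\item This functor is essentially surjective.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
A classical point with residue field $L$ gives a map $\Spf\cO_L\to X^+$. By the main theorem of \cite{BS2}, $T(\cE)$ is crystalline at that point.

Let $X$ be affinoid, with perfectoid cover $S$. A morphism $T(\cE)\to T(\cE')$ is a $\varphi$-invariant section $t$ of $\Hom(\cE,\cE')[1/I]^\wedge_p$. By \cite{BS2} again, $t$ is integral over $\Ainf(\cO_C)$ for each point of $S$ above a classical point. So it is integral over $\Ainf(S)$, by Construction~\ref{con:cover} (b) and Lemma~\ref{lem:test} (ii). The \v{C}ech nerve is transversal, so compatibility with descent data and Frobenii can be checked after applying $(-)_\et$. Hence $t$ comes from a unique morphism $\cE\to\cE'$.
\end{proof}

\begin{rem}\label{rem:reg}
If $X$ has a regular model $\fX$, then Theorems~\ref{thm:guo} and~\ref{thm:main} show that $\Van(\fX_\Prism)\to\Vect(X^+_\Prism)$ is an equivalence.
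\end{rem}

\begin{eg}\label{eg:cusp}
Let $\epsilon^2=0$. For $c\in\cO_K$, let $H_c$ be the extension of $\Q_p/\Z_p$ by $\mu_{p^\infty}$ over $\cO_K[\epsilon]$ with Kummer class $1+c\epsilon$. Suppose $c\neq0$. Then $1+c\epsilon$ is not a $p^n$-th power for large $n$. So the connected--\'etale sequence of $H_c$ does not split, and $H_c\not\cong H_0$.

The prismatic Dieudonn\'e functor is fully faithful over quasi-syntomic rings \cite[Thm.~4.74]{ALB}. Hence the crystals of $H_c$ and $H_0$ are not isomorphic. They are not isomorphic as analytic $F$-crystals either, since $\cO_K[\epsilon]$ is $p$-torsion free and quasi-syntomic, so that morphisms are computed on transversal prisms. However, their \'etale realizations agree. The models $\cO_K[p^{-N}\epsilon]$ are cofinal, and passing to them replaces $c$ by $p^Nc$. This proves the claim about $\Spa K[\epsilon]$ in Theorem~\ref{thm:B} (iii).

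Now let $X=\Spa K\langle t^2,t^3\rangle$. The map $\Spa K\langle t\rangle\to X$ is a finite universal homeomorphism that preserves residue fields. Let $H$ be the $p$-divisible group over $\cO_K\langle t\rangle$ with Kummer class $1+pt$. The \'etale realization of its crystal descends to an object $\mathbb L$ of $\Loc(X)$.

Suppose that $\mathbb L$ is realized by an analytic $F$-crystal $\cE$ on a model $\fX$. For large $N$ there is a map $\Spf\cO_K\langle p^{-N}t\rangle\to\fX$, and the pullback of $\cE$ along it is the crystal of $H$ by Theorem~\ref{thm:guo}. Substitute $t=p^N\epsilon$. Since $t^2$ and $t^3$ map to zero, the resulting map $\Spf\cO_K[\epsilon]\to\fX$ factors through $\Spf\cO_K$. So the crystals of $H_{p^{N+1}}$ and $H_0$ are isomorphic, a contradiction.
\end{eg}

\section{$F$-crystals associated with crystalline local systems}\label{sec:descent}

In this section we prove Theorem~\ref{thm:main} (ii). Fix an affinoid $X$, an affine model $\fX$, and $\mathbb L\in\Loc(X)$. Let $\cL$ be the corresponding Laurent $F$-crystal on $\fX$. For a regular admissible $\fY\to\fX$, let $\cE_\fY$ be the analytic $F$-crystal that realizes the pullback of $\mathbb L$. By Theorem~\ref{thm:guo}, it is compatible with pullback along maps of such $\fY$ over $\fX$.

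\subsection{Extensions of valuation rings}

Call an $R$-algebra \emph{elementary} if it is quasi-finite and has a presentation $R[u_1,\dots,u_m]/(g_1,\dots,g_m)$ whose Jacobian determinant becomes a unit after inverting $p$. Such an algebra is a relative global complete intersection, so it is flat. \'Etale algebras are elementary. The class is stable under composition and base change, and its members descend along filtered colimits of base rings.

Mann \cite[\S2.11]{Mann} proves that the extension in the next lemma is ind-syntomic. We also need \'etale generic fibers, so we give a direct proof; compare also \cite[\S6.3]{GabberRamero}.

\begin{lem}\label{lem:val}
Let $V$ be a valuation ring with fraction field $F=V[1/p]$ of characteristic zero, and let $\overline V$ be an extension of $V$ to $\overline F$. Then $\overline V$ is a filtered colimit of elementary $V$-algebras.
\end{lem}

\begin{proof}
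The property in question is stable under composition and filtered colimits, and it holds for the henselization. By Zorn's lemma, it suffices to show the following. If $V$ is henselian and $F\ne\overline F$, then there is a finite extension $F'\ne F$ such that every finite subset of its valuation ring $V'$ lies in $V[z]$ for some $z\in V'$. Indeed, $z$ is integral over $V$, so $V[z]$ is elementary. Let $v$ be the valuation, and let $\Gamma\subset\Gamma'$ denote the value groups.

Suppose first that $\Gamma$ is divisible. Take $F'=F(y)$ with $y\notin F$ of least degree. Every element of $F'$ has the form $c\prod(y-a_i)$ with $c,a_i\in F$. Given finitely many $a_i$, choose $b_i\in F$ with $v(b_i)=v(y-a_i)$, and number them so that $v(b_1)$ is largest. For $z=(y-a_1)/b_1$ we have
\[
(y-a_i)/b_i=(b_1/b_i)z+(a_1-a_i)/b_i\in V[z].
\]
These are units of $V'$, so the given elements of $V'$ lie in $V[z]$.

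Otherwise, choose a prime $\ell$ and $a\in F^\times$ with $v(a)\notin\ell\Gamma$. Take $F'=F(y)$ with $y^\ell=a$. Then $[\Gamma':\Gamma]=\ell$, and $V'$ is spanned by the monomials $cy^j$ that it contains. A monomial with value in $\Gamma$ lies in $F$. So, given $0<\gamma_1\le\dots\le\gamma_r$ in $\Gamma'\smallsetminus\Gamma$, it suffices to find $0<\gamma\in\Gamma'$ with $\gamma_i\in\Gamma_{\ge0}+\Z_{\ge0}\gamma$ for all $i$.

Any $\gamma\notin\Gamma$ with $0<\ell\gamma\le\gamma_1$ works. Assume that there is none. Let $H\subset\Gamma'$ be the convex subgroup generated by $\gamma_1$, and let $H_0$ be its largest proper convex subgroup. Then $H_0\subset\Gamma$. The group $H/H_0\subset\mathbf R$ is discrete. Otherwise there is $\eta\in H\smallsetminus H_0$ with $0<\ell\eta\le\gamma_1$; then $\eta\in\Gamma$, and the remainder of $\gamma_1$ modulo $\eta$ contradicts the assumption. So $H=\Z\eta\oplus H_0$ for some $0<\eta\notin\Gamma$. Write those $\gamma_i$ that lie in $H$ as $m_i\eta+\eta_i$, with $m_i\ge1$ and $\eta_i\in H_0$. Then $\gamma=\eta-\sum|\eta_i|$ works.
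\end{proof}

\subsection{Triviality of inertia}

For $\overline y\in\fY(\overline k)$, write $\cE_\fY(\overline y)$ for the value on the prism $(W(\overline k),(p))$. It is a vector space over $W(\overline k)[1/p]$. The following proof passes from a closed point to a divisor, in the spirit of \cite{KS}.

\begin{lem}\label{lem:inertia}
Let $\fY\to\fX$ be regular, separated, and admissible. Let $\sigma$ be an automorphism of $\fY$ over $\fX$ of finite order that fixes $\overline y\in\fY(\overline k)$. Then $\sigma$ acts trivially on $\cE_\fY(\overline y)$.
\end{lem}

\begin{proof}
We may assume that $\fY$ is affine. After a finite unramified extension of $K$, we may also assume that $\overline y$ is $k$-rational, with maximal ideal $\mathfrak m$, and that the eigenvalues of $\sigma$ on $\mathfrak m/\mathfrak m^2$ are powers of a root of unity $\zeta\in k$. Choose regular parameters $x_0,\dots,x_r$ and integers $0<n_0<\dots<n_r<2n_0$ with
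\[
\sigma(x_i)\equiv\zeta^{n_i}x_i \mod (x_{i+1},\dots,x_r)+\mathfrak m^2 .
\]
The monomial valuation $v$ with $v(x_i)=n_i$ is $\sigma$-invariant, and $\sigma$ acts by $\zeta^j$ on the degree $j$ part of its graded ring. So $\sigma$ acts trivially on the residue field of $v$.

Put $N=\prod n_i$. Let $\fY'$ be the normalized blow-up of $\fY$ along the $\mathfrak m$-primary ideal $\{v\ge N\}$. The residues of $x_i^{N/n_i}/x_0^{N/n_0}$ for $1\le i\le r$ are algebraically independent. So the center of $v$ on $\fY'$ is a prime divisor $Q$ above $\overline y$, and $\sigma$ acts trivially on $Q$.

The quotient $\fY''=\fY'/\langle\sigma\rangle$ is a normal admissible formal scheme over $\fX$. Both $\fY'$ and $\fY''$ are excellent. Hence there are a regular open $\mathfrak U''\subset\fY''$ and a $\sigma$-stable regular open $\mathfrak U'\subset\fY'$ above it that meets $Q$. By Theorem~\ref{thm:guo}, the pullbacks of $\cE_\fY$ and $\cE_{\mathfrak U''}$ to $\mathfrak U'$ are $\sigma$-equivariantly isomorphic. Evaluating at a $\overline k$-point of $Q\cap\mathfrak U'$ proves the lemma.
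\end{proof}

\subsection{Integrality over finite complete intersections}

\begin{construction}\label{con:D}
Let $S$ be a $p$-torsion free perfectoid ring, and let $d$ generate the kernel of $\Ainf(S)\to S$. Let $B=S\langle u_1,\dots,u_m\rangle/(g_1,\dots,g_m)$ be the $p$-adic completion of an elementary $S$-algebra. Set $\delta(u_j)=0$, choose lifts $\tilde g_j$ of the $g_j$, and let
\[
D=\Ainf(S)\langle u_1,\dots,u_m\rangle\{\tilde g_1/d,\dots,\tilde g_m/d\}^\wedge_\delta .
\]
This prism is flat over $\Ainf(S)$, and its formation commutes with base change in $S$ \cite[Prop.~3.13]{BS1}. By the Hodge--Tate comparison, $D/d$ is the $p$-adic completion of a free $B$-module \cite[Ex.~7.9]{BS1}.

Every bounded prism over $B$ receives a map from $D$ after a flat cover. Indeed, by (P1) we may adjoin compatible $p$-power roots of the $u_j$, and these give lifts killed by $\delta$. By Lemma~\ref{lem:test} (ii), a section over $B_\Prism$ that is integral over $D$ is therefore integral over every transversal prism over $B$.
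\end{construction}

Step 3 of the next proof is a form of the boundedness of descent data in \cite[\S6.3]{BS2}. The idea of proving it by iterating Frobenius is due to Du and Liu \cite{DL}; see also \cite[\S4.1]{DLMS} and \cite{Pham}.

\begin{prop}\label{prop:finite}
In Construction~\ref{con:D}, let $S=\cO_C$ and let $B$ be finite and local, with sections $z_1,\dots,z_r\colon B\to\cO_C$. Let $\fY$ be admissible, let $\cF\in\Van(\fY_\Prism)$, and let $a\colon\Spf B\to\fY$ be an $\cO_K$-morphism. Assume that each $a\circ z_i$ comes from a point $y_i\in\fY(\cO_L)$, where $L/K$ is finite.

Let $t_i$ be a $\varphi$-invariant section of $y_i^*\cF$ over $(\cO_L)_\Prism$, and assume that all $t_i$ have the same value $\overline t$ on $W(\overline k)$. Then the section $t$ of $(a^*\cF)_\et$ defined by $(t_i)_i$ on $\Spa B[1/p]=\coprod_i\Spa C$ is integral over every transversal prism over $B$.
\end{prop}

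\begin{proof}
We first introduce some rings. Let $A$ be a transversal prism over $B$. As $A/d$ is a completed free $\Z_p$-module, we can choose a $\Z_p$-linear section of $A\to A/d$. Then each element of $A[1/p]^\wedge_d$ is uniquely a series $\sum a_nd^n$ with $a_n\in(A/d)[1/p]$, and $A[1/p]$ consists of the series with bounded coefficients. For $0<s\le1$, put
\[
\nu_s\Bigl(\sum a_nd^n\Bigr)=\inf_n\,(v_p(a_n)+sn).
\]
Let $\cB_s(A)$ be the set of series with $v_p(a_n)+sn\to\infty$. It is the completion of $A[1/p]$ for $\nu_s$. On $A[1/p]$ we have $\{\nu_s\ge\lambda\}=\sum_{b+sn\ge\lambda}p^bd^nA$. So $\cB_s(A)$ is a ring, and it is functorial in $A$. Since $\varphi(d)=d^p+p\delta(d)$, Frobenius extends to a map $\cB_s(A)\to\cB_{s/p}(A)$, and
\begin{equation}\label{eq:norm}
\nu_{s/p}(\varphi(f))\ge\nu_s(f),\qquad \nu_s(df)=\nu_s(f)+s .
\end{equation}

\smallskip\noindent
\emph{Step 1: a section with possible poles along $d$.}
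Let $A'$ be the $p$-completed divided power envelope of $(d)\subset A$. It is a $p$-torsion free $\delta$-ring \cite[Cor.~2.39]{BS1}, it maps to $\cB_1(A)$, and $\varphi^j(d)\in pA'^\times$ for $j\ge1$.

The maximal ideal of $B/p$ is a nil ideal, and $\fY$ is of finite type. So there is an $n$ such that the $n$-th Frobenius twist of $a$ modulo $p$ factors through the common reduction $\overline y\in\fY(\overline k)$ of the $y_i$. Fix such an $n$ with $p^n$ at least the ramification index of $L$. Regard $(A',(p))$ as a prism over $\fY$ through $\varphi^{n+1}\colon A\to A'$. It then receives a map over $\fY$ from the prism $W(\overline k)$.

Put $M=\cF(A)$. The image of $\overline t$ is a $\varphi$-invariant element of $(\varphi^{n+1})^*M[1/p]\otimes_AA'$. Applying the $(n+1)$-st iterate of the Frobenius of $M$, we obtain a $\varphi$-invariant element
\[
\tau_A\in M[1/p]\otimes_A\cB_1(A)[1/d],
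\]
which is functorial in $A$. If $B\to A/d$ factors through $z_i$, then the whole construction takes place in $(\cO_L)_\Prism$. In that case $\tau_A$ is the value of $t_i$.

\smallskip\noindent
\emph{Step 2: $\tau_D$ has no pole.}
Choose $c_j\in\cO_C^\flat$ with $c_j^\sharp=z_i(u_j)$. The ideal $\fa_i$ generated by the $u_j-[c_j]$ is $\varphi$-stable. Let $D_i=\Ainf(\cO_C)\langle u\rangle\{\fa_i/d\}^\wedge_\delta$. This is a transversal prism lying over $z_i$, and it receives a map from $D$. We claim that
\begin{equation}\label{eq:inj}
D/d\longrightarrow\prod\nolimits_iD_i/d\quad\text{is injective.}
\end{equation}
Note that $\cB_1(A)/d=(A/d)[1/p]$ and that no $\tau_{D_i}$ has a pole. So the claim forces the leading polar coefficient of $\tau_D$ to vanish, and thus $\tau_D\in\cF(D)[1/p]\otimes\cB_1(D)$.

Let $\overline D_i=(D/d)\widehat\otimes_{B,z_i}\cO_C$; it is $p$-torsion free. Since $B$ embeds in $\prod_i\cO_C$ and $D/d$ is a completed free $B$-module, it suffices to show that $\overline D_i\to D_i/d$ is injective.

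Changing $\tilde g_j$ by a multiple of $d$, we may assume $\tilde g_j\in\fa_i$. Put $w_j=\tilde g_j/d$. For $e\ge1$ we have $\varphi^e(d)\varphi^e(w_j)\in\fa_i$, and $\varphi^e(d)$ is a unit multiple of $p$ modulo $d$. Hence $\varphi^e(w_j)$ vanishes in $\overline D_i$. It follows that $\delta^{e+1}(w_j)=-\delta^e(w_j)^p/p$ in $\overline D_i$ for all $e\ge0$. So $\delta^e(w_j)$ is a unit multiple of $w_j^{p^e}/(p^e)!$ there. We get a surjection $\cO_C\{w\}\to\overline D_i$ from the $p$-completed divided power algebra.

Put $v_j=(u_j-[c_j])/d\in D_i$. Over the $p$-completed divided power algebra $\cO_C\{v\}$ there is a Witt vector with ghost components $(v_j,0,0,\dots)$, and $d$ kills it. Send $v_j$ to this Witt vector and $u_j$ to the image of $[c_j]$. This respects the $\delta$-relations that define $D_i$. Taking the first component, we get a map $D_i/d\to\cO_C\{v\}$. The composite
\[
\cO_C\{w\}\twoheadrightarrow\overline D_i\to D_i/d\to\cO_C\{v\}
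\]
sends $w_j$ to $\sum_l z_i(\partial g_j/\partial u_l)\,v_l$. It is injective, because the Jacobian matrix is invertible over $C$. This proves \eqref{eq:inj}.

\smallskip\noindent
\emph{Step 3: $\tau_D$ is bounded.}
Let $M=\cF(D)$. Choose global generators $\ell_j$ of $M^\vee$ and put $f_j=\ell_j(\tau_D)\in\cB_1(D)$. The $\varphi^*\ell_j$ generate $\varphi^*M^\vee[1/d]$. So the $\varphi$-invariance of $\tau_D$ gives equations
\[
d^hf_j=\sum\nolimits_lF_{jl}\,\varphi(f_l),\qquad F_{jl}\in D,
\]
for some $h\ge0$. By \eqref{eq:norm}, if all $f_j$ lie in $\cB_s(D)$, then they lie in $\cB_{s/p}(D)$, and
\[
\min_j\nu_{s/p}(f_j)\ge\min_j\nu_s(f_j)-hs/p .
\]
Hence $\nu_{p^{-e}}(f_j)\ge\min_l\nu_1(f_l)-h/(p-1)$ for all $e$. So the coefficients of $f_j$ are bounded. This means $f_j\in D[1/p]$, and therefore $\tau_D\in M[1/p]$.

\smallskip\noindent
\emph{Step 4: $\tau_D=t$.}
Both are $\varphi$-invariant elements of $M_\et[1/p]$. By (P3), it suffices to compare them after each map $D\to\Ainf(\cO_{C'})$, where $C'$ is a complete algebraically closed extension of $C$. The induced map $B\to\cO_{C'}$ factors through some $z_i$, and then both elements equal $t_i$. So $t$ is integral over $D$ by Lemma~\ref{lem:test} (i). Construction~\ref{con:D} completes the proof.
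\end{proof}

\subsection{Proof of the second part of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:indep}
Let $C'^+$ be an open bounded valuation subring of a complete algebraically closed extension of $K$. Suppose that a map $\Spf C'^+\to\fX$ lifts to regular admissible formal schemes $\fY_1$ and $\fY_2$ over $\fX$. Then $\cE_{\fY_1}$ and $\cE_{\fY_2}$ define the same integral elements of $\cL(\Ainf(C'^+))$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:alt} (ii) to the maximal flat closed formal subscheme of $\fY_1\times_\fX\fY_2$, and call the result $\fY_3$. After a faithfully flat extension of the valuation ring $C'^+$, our point lifts to $\fY_3$. There both crystals become $\cE_{\fY_3}$. We conclude by Lemma~\ref{lem:test} (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Choose a regular $\fY_0\to\fX$ as in Lemma~\ref{lem:alt} (ii), and a perfectoid cover $S_0$ of its generic fiber. By Lemma~\ref{lem:free}, the value of $\cE_{\fY_0}$ on $\Ainf(S_0)$ extends to a finite projective module $M$ with Frobenius. Let $A^{(1)}$ be the self-product of $\Ainf(S_0)$ in $X^+_\Prism$. The crystal $\cL$ gives an isomorphism
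\[
t\colon(p_1^*M)_\et\cong\cL(A^{(1)})\cong(p_2^*M)_\et .
\]
It suffices to show that $t$ is integral. Indeed, $t^{-1}$ is then integral by symmetry. The cocycle condition and the compatibility with Frobenius hold because they hold for $\cL$. So, by Proposition~\ref{prop:cech}, the pair $(M,t)$ defines an object of $\Vect(X^+_\Prism)$ with \'etale realization $\mathbb L$.

\smallskip\noindent
\emph{Step 1: localization at a point.}
By Lemma~\ref{lem:test} (ii), we may replace $A^{(1)}$ by its $(p,I)$-completed localization $A$ at a maximal ideal. The two maps $S_0\to A/I$ factor through local maps $C_i^+\to A/I$ for $i=1,2$, where $C_i^+$ is the completed local ring of $\Spf S_0$ at the image of the closed point. These two points lie above the same $x\in X$, and the two maps agree on $V=V_x$. Let $\overline V_i\subset C_i^+$ be the valuation ring of the algebraic closure of $k(x)$ in $C_i^+[1/p]$.

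Among the reduced closed subspaces of affinoid neighborhoods of $x$ that contain $x$, choose one, $Z$, of least dimension. Then $x$ lies in no nowhere dense closed analytic subset of a neighborhood of $x$ in $Z$. After shrinking, we may therefore assume that $Z$ is a smooth connected affinoid, and we have $\cO_{Z,x}=k(x)$. Thus $V=\varinjlim\cO^+(Z')$, where $Z'$ runs over the affinoid neighborhoods of $x$ in $Z$.

Take $\cY$, $G$, and $h$ as in Lemma~\ref{lem:alt} (i), and let $\fY$ be the $p$-adic completion of $\cY$. We have $h(x)\ne0$. By Lemma~\ref{lem:indep}, we may compute $p_i^*M$ over $A$ from $\cE_\fY$, using any lift of $\Spf C_i^+\to\Spf\cO^+(Z)$ to $\fY$.

\smallskip\noindent
\emph{Step 2: spreading out.}
Since $\cY$ is proper and surjective over $\cO^+(Z)$, there is a lift $\Spec\overline V_1\to\cY$. By Lemma~\ref{lem:val}, it factors through an elementary $V$-algebra. This factorization descends to $R'=\cO^+(Z')$ for some $Z'$ on which $h$ is invertible. So we get an elementary $R'$-algebra $P$, with maps $P\to\overline V_1$ and $\Spec P\to\cY$.

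Let $S$ be a perfectoid cover of $Z'$, and choose a point $s_0$ above $x$. All extensions of $V$ to an algebraic closure of $k(x)$ are conjugate. So we may identify the completed local ring at $s_0$ with the completion of $\overline V_2$, compatibly with $V$. The $G$-torsor splits over $S$, which gives a lift $\Spf S\to\fY$.

We now have a map $P\widehat\otimes_{R'}S\to A/I$, and the closed point of $\Spf A/I$ lies above $s_0$. The local ring of $S/p$ at $s_0$ is henselian. Replace $\Spf S$ by a small principal open neighborhood of $s_0$. Then $P\widehat\otimes_{R'}S$ has a direct factor $B$ that is finite over $S$ and contains the whole fiber over $s_0$. It is a finite projective $S$-module and a completed elementary $S$-algebra, and $A$ is a prism over $B$.

The two lifts give maps $a_1,a_2\colon\Spf B\to\fY$ with the same composite to $\Spf\cO^+(Z)$, and $a_2$ factors through $\Spf S$. The crystal $\cL$ defines a section of $\Hom(a_1^*\cE_\fY,a_2^*\cE_\fY)_\et$ over $B_\Prism$ whose value on $A$ is $t$. We denote it again by $t$. It remains to prove that $t$ is integral over the prism $D$ of Construction~\ref{con:D}.

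\smallskip\noindent
\emph{Step 3: the fibers over classical points.}
For each $s\colon S\to\cO_C$ above a classical point, let $B_s$ and $D_s$ be the base changes of $B$ and $D$. The $S/p$-module $D/(p,d)$ is projective. So by Construction~\ref{con:cover} (b), it embeds in $\prod_sD_s/(p,d)$. By Lemma~\ref{lem:test} (ii), it suffices to treat each local factor of each $B_s$.

Let $z_1,\dots,z_r$ be the sections of such a factor. Put $y_i=a_1\circ z_i$ and $y=a_2\circ z_i$; the latter does not depend on $i$. All these points lie in one fiber of the $G$-torsor, over a $\overline K$-point of $Z'$. So they are defined over $\cO_L$ for a finite extension $L/K$. By Theorem~\ref{thm:guo} for $\cO_L$, the restriction of $t$ along $z_i$ comes from an isomorphism $t_i\colon y_i^*\cE_\fY\to y^*\cE_\fY$.

Write $y_j=\sigma y_i$ with $\sigma\in G$. The points $y_i$ and $y_j$ have the same reduction $\overline y$, so $\sigma$ fixes $\overline y$. The value of $t_j^{-1}t_i$ on $W(\overline k)$ is the action of $\sigma$ on $\cE_\fY(\overline y)$, which is trivial by Lemma~\ref{lem:inertia}. So all $t_i$ have the same value on $W(\overline k)$. Proposition~\ref{prop:finite}, applied to $\fY\times\fY$ and $\Hom(\mathrm{pr}_1^*\cE_\fY,\mathrm{pr}_2^*\cE_\fY)$, now shows that $t$ is integral.
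\end{proof}

\end{document}
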